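\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[a4paper,margin=27mm]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\card}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{questintro}[thmintro]{Questions}
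\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Nonsingular words in large rank]{Nonsingular words with constants in finite simple groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A word with constants is nonsingular if it stays nontrivial when its constants
are deleted. We prove that a nonsingular mixed identity of an alternating or
classical finite simple group of degree $n$ has length at least a fixed power
of $n$. The previous bound was $\log n/\log\log n$. For alternating groups we
also give a polynomial upper bound. More generally, we extend the theorem of
Larsen and Shalev on fibres of word maps, in large rank, to all nonsingular
words with arbitrary constants, and we show that a typical value of such a word
lies in a conjugacy class of almost maximal size. Consequences are drawn for
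classical algebraic groups and for arbitrary finite groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{word with constants} in a group $G$ is an element $w$ of the free
product $G\ast\F_r$. It defines a map $G^r\to G$, and a nontrivial word whose
map is identically $1$ is a \emph{mixed identity}. Deleting the constants leaves
an element of the free group $\F_r$, the \emph{content} of $w$. The word is
\emph{nonsingular} if its content is nontrivial, and \emph{strict} if no
variables cancel in the deletion. By a theorem of Jones~\cite{Jones}, a law
holds in only finitely many nonabelian finite simple groups. Singular mixed
identities behave differently: if $\sigma$ is a $3$-cycle, then
$[\sigma,x]^{30}$ vanishes on every alternating group. Nonsingular words are
therefore the natural class to which one tries to extend the theory of word
maps.

In large rank this programme was begun by Schneider and Thom~\cite{ST}, who
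showed that a nonsingular mixed identity of $\Sym_n$ has length
$\Omega(\log n/\log\log n)$. The same bound was obtained for $\PSL_n(q)$ by
Bradford, Schneider and Thom~\cite{BST}, and for the remaining classical groups
by Bradford, Ersoy, Schneider and Thom~\cite[Theorem~6]{BEST}. The three proofs
remove the constants of small support one at a time and lose a factor comparable
to the length $l$ at each step. Accordingly, they show that the word image has
diameter at least $n\,l^{-O(l)}-O(1)$ (with an error term depending on $q$ in
the unitary case), and they give no information once $l$ exceeds $\log n$.
Qualitative results for infinite permutation groups are due to Marimon and
Pinsker~\cite{MP}.

Much more is known for words without constants. A fixed nontrivial word is
unlikely to vanish on a large finite simple group $S$~\cite{DPSS}. Its fibres
have size at most $\card{S}^{r-\epsilon}$~\cite{LS12}, and its image has size
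$\card{S}^{1-o(1)}$~\cite{Larsen}. Fibre bounds were extended to words twisted
by automorphisms by Bors~\cite{Bors} and by Larsen and Shalev~\cite{LS18}; the
words that arise there are strict. On algebraic groups, Borel's dominance
theorem~\cite{Borel} persists for nonsingular words with \emph{generic}
constants~\cite{GKP}. For arbitrary constants see \cite{BST,AS}.

This paper has two aims. We replace the logarithmic bound by a polynomial one,
and we show that the probabilistic behaviour of word maps in large rank survives
the insertion of arbitrary constants. The \emph{degree} of $\Alt_n$ is $n$, and
the degree of a classical group is the dimension of its natural module.

\medskip

Our first theorem concerns lengths.

\begin{thmintro}\label{thm:length}
Let $S$ be an alternating or classical finite simple group of degree $n\geq9$,
and let $w$ be a nonsingular mixed identity for $S$ of length $l$, with
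constants in $\Aut(S)$.
\begin{enumerate}[(i)]
\item If $S$ is classical, then $l\geq\frac13\sqrt n$.
\item If $S$ is alternating, then $l\geq(n/2)^{1/4}$.
\end{enumerate}
Moreover, $\Alt_n$ has a mixed identity with content $x$ and length $n^{O(1)}$.
Hence its shortest nonsingular mixed identity has length $n^{\Theta(1)}$.
\end{thmintro}

The second theorem bounds all fibres.

\begin{thmintro}\label{thm:fibres}
Let $S$ be an alternating or classical finite simple group of degree
$n\geq32\,l^5$, and let $w\in\Aut(S)\ast\F_r$ be nonsingular of length $l$.
Then, for every $h\in\Aut(S)$,
$$
\card{\{g\in S^r\mid w(g)=h\}}\leq\card{S}^{\,r-\frac{1}{112\,l^2}}.
$$
For classical groups it suffices that $n\geq14\,l^2$.
\end{thmintro}

The saving in the exponent cannot exceed $1/l$, as the word $x^l$ on $\Alt_n$
shows. The next result says that the values of a nonsingular word are nearly as
far from any given element, and nearly as regular, as possible. Distances are
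measured in the Hamming metric or in the projective rank metric.

\begin{thmintro}\label{thm:values}
Let $S$ be an alternating or classical finite simple group of degree $n$, and
let $w\in S\ast\F_r$ be nonsingular of length $l$.
\begin{enumerate}[(i)]
\item Every $h\in S$ has distance at least $n-2l^4$ (alternating case) or
$n-7l^2$ (classical case) from some value of $w$. In particular, these numbers
bound the diameter of $w(S^r)$ from below.
\item Fix $l$ and let $n\to\infty$. For a proportion $1-o(1)$ of the tuples
$g\in S^r$, the conjugacy class of $w(g)$ has size $\card{S}^{1-o(1)}$. This is
uniform in the constants and in the field.
\end{enumerate}
\end{thmintro}

For algebraic groups, the lower bound of \cite{BST} on the dimension of the word
image is vacuous as soon as one constant of small rank stands between a variable
and its inverse. The following theorem has no such restriction.

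\begin{thmintro}\label{thm:algebraic}
Let $\mathbf G$ be $\SL_n$, $\Sp_n$ or $\SO_n$ over an algebraically closed
field $F$, of characteristic different from $2$ in the last case. Let
$w\in\mathbf G(F)\ast\F_r$ be nonsingular of length $l$, and let
$n\geq14\,l^2$. Then every fibre of $w\colon\mathbf G^r\to\mathbf G$ has
codimension at least $n^2/(56\,l^2)$, and the union of the conjugates of the
image has codimension at most $14\,l^2n$ in $\mathbf G$.
\end{thmintro}

Since Theorem~\ref{thm:fibres} allows automorphisms as constants, it passes to
arbitrary finite groups.

\begin{thmintro}\label{thm:finite}
Let $G$ be a finite group and let $w\in G\ast\F_r$ be nonsingular of length $l$.
Let $R$ be the product of the orders of those composition factors of $G$,
counted with multiplicity, that are alternating or classical of degree at least
$32\,l^5$. Then every fibre of $w$ has size at most
$\card{G}^r R^{-1/(112\,l^4)}$.
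\end{thmintro}

These theorems are deduced from Theorems~\ref{thm:classical}
and~\ref{thm:alternating} below, which also cover singular words. For
\emph{every} word with constants, they determine the typical size of the fixed
set of its value, up to an error that depends only on the length.

We never remove a constant. For classical groups we sort the trajectories of
fixed vectors by the linear relations they satisfy, and we bound the dimension
of each class by letting the variables act on an auxiliary tensor factor, where
they commute with all constants. For alternating groups we compare the word with
its action on a random tree. There the two sides of an edge influence each other
only through the times at which the edge is crossed.

Several ingredients have predecessors. Following trajectories of points and
vectors is standard; see \cite{LS12,EJ}. Sorting them by their linear relations
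is used for words without constants by Ernst-West, Puder and Seidel~\cite{EPS}.
Lemma~\ref{lem:twist} is close in spirit to Friedman's comparison of maximum
excess with twisted homology~\cite{Friedman}. The random tree is a form of the
limit model for permutation invariant random matrices~\cite{Male}; the point
here is that the error is polynomial in $l$. The upper bound in
Theorem~\ref{thm:length} uses Barrington's commutator
technique~\cite{Barrington}. It should be compared with the quasipolynomial laws
of Kozma and Thom~\cite{KT}.

Our estimates say nothing about groups of bounded rank, which are the subject of
the remaining conjectures in \cite{BEST}. We also leave the following open.

\begin{questintro}
Is the length in Theorem~\ref{thm:length} at least linear in $n$, as it is for
laws of symmetric groups (see \cite{BMM})? In Theorem~\ref{thm:values}(ii), does
the image $w(S^r)$ itself have size $\card{S}^{1-o(1)}$?
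\end{questintro}

Section~\ref{sec:def} fixes notation and states the two main estimates.
Sections~\ref{sec:classical} and~\ref{sec:alternating} prove them, and deduce
the lower bounds of Theorem~\ref{thm:length} together with
Theorems~\ref{thm:fibres} and~\ref{thm:values}. Theorems~\ref{thm:algebraic}
and~\ref{thm:finite} are proved in Sections~\ref{sec:algebraic}
and~\ref{sec:finite}. Appendix~\ref{sec:short} constructs the short identities
for alternating groups.

\section{Definitions}\label{sec:def}

Groups act on the right. Let $G\leq C$ be groups and let
$\F_r=\langle x_1,\dots,x_r\rangle$. A word of \emph{length} $l$ with constants
in $C$ is an expression
\begin{equation}\label{eq:word}
w=c_0\,x_{i(1)}^{\varepsilon(1)}c_1\cdots c_{l-1}\,
x_{i(l)}^{\varepsilon(l)}c_l\in C\ast\F_r,
\qquad c_j\in C,\quad\varepsilon(j)\in\{\pm1\}.
\end{equation}
We assume $l\geq1$, but we do not require the expression to be reduced. Its
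content is
$\varepsilon(w)=x_{i(1)}^{\varepsilon(1)}\cdots x_{i(l)}^{\varepsilon(l)}\in\F_r$.
We put $J_i\coloneqq\{j\mid i(j)=i\}$, and discard the variables with
$J_i=\varnothing$. The set of fixed points of a map $h$ is $\fix(h)$. When
counting fixed points we may conjugate $w$ and so assume that $c_0=1$.
Probabilities and expectations refer to a uniformly random tuple $g\in G^r$,
unless stated otherwise.

Let $K$ be a finite field, $q\coloneqq\card K$ and $V\coloneqq K^n$. We use this
notation in the unitary case too, so that $q$ is then a square. Equip $V$ with
no form (the \emph{linear type}), with a nondegenerate alternating or Hermitian
form, or with a quadratic form whose polar form is nondegenerate. Let
$I\leq\GL(V)$ be the isometry group. A \emph{classical group} on $V$ is a
subgroup of $I$ containing $\SL(V)$, $\Sp(V)$, $\SU(V)$ or $\Omega(V)$,
respectively. Orthogonal simple groups of odd dimension in characteristic $2$
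are regarded as symplectic groups. The projective rank distance between
$h,h'\in\GL(V)$ is $\min_{\lambda\in K^\times}\rk(h-\lambda h')$.

\begin{definition}
For $w\in\GL(V)\ast\F_r$, put
$$
\nu(w)\coloneqq\inf\Bigl\{\tfrac1d\dim\fix(w(t))\Bigm|
d\geq1,\ t\in\GL(V\otimes_K\overline K^{\,d})^r\Bigr\},
$$
where a constant $c$ acts as $c\otimes1$.
\end{definition}

Taking $d=1$ shows that $\dim\fix(w(g))\geq\nu(w)$ for all $g\in\GL(V)^r$.
Part~(ii) of the next theorem says that a random tuple from any classical group
attains this minimum up to $O(l^2)$.

\begin{theorem}\label{thm:classical}
Let $G$ be a classical group on $V$ and let $m\geq1$.
\begin{enumerate}[(i)]
\item Let $X=V$, or let $G$ be of linear type and $X=V\oplus V^\ast$. Let $G$
act diagonally on $X^m$. If $w$ is a nonsingular word of length $l$ whose
constants are automorphisms of the additive group $X^m$, then
$$
\Exp\,\card{\fix(w(g))}\leq q^{7m^2l^2}.
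$$
\item For every word $w\in\GL(V)\ast\F_r$ of length $l$,
$$
\Exp\,\card{\fix(w(g))}^m\leq q^{m\nu(w)+7m^2l^2}.
$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tail}
Let $G$ and $X$ be as in Theorem~\ref{thm:classical}(i). Let $w$ be a
nonsingular word of length $l$ whose constants are additive automorphisms of
$X$. If $k\geq14\,l^2$, then
$$
\Prob\bigl(\card{\fix(w(g))}\geq q^k\bigr)\leq q^{-k^2/(56\,l^2)}.
$$
\end{corollary}

\begin{proof}
Let the constants act diagonally on $X^m$. Markov's inequality bounds the
probability by $q^{7m^2l^2-mk}$. For $m\coloneqq\lfloor k/(14\,l^2)\rfloor$ we
have $7m^2l^2\leq mk/2$ and $m\geq k/(28\,l^2)$.
\end{proof}

We turn to permutations of $[n]\coloneqq\{1,\dots,n\}$.

\begin{definition}
A \emph{block} is a copy of $[n]$. The element of $[n]$ corresponding to a point
of a block is its \emph{label}. A \emph{block tree} is a tree whose vertices are
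blocks and whose edges are oriented and coloured by $1,\dots,r$. Each edge joins
a point of its initial block to a point of its terminal block, and every point
has at most one outgoing and at most one incoming edge of each colour.

The \emph{random block tree} is grown from a root block. Whenever a point lacks
an outgoing or an incoming edge of some colour, we add such an edge. It joins
the point to a uniformly random point of a new block, and all these choices are
independent.
\end{definition}

The group $\Sym_n\ast\F_r$ acts on the points of the random block tree: the
constants act inside each block, and $x_i$ moves along the edges of colour $i$.
For $w\in\Sym_n\ast\F_r$, let $\nu(w)/n$ be the probability that $w$ fixes a
uniformly random point of the root block. A closed path in a tree reduces to the
trivial path by cancelling backtracks. So a nonsingular word moves every point
to a different block, and has $\nu(w)=0$.

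\begin{theorem}\label{thm:alternating}
Let $G$ be $\Alt_n$ or $\Sym_n$, and let $w\in\Sym_n\ast\F_r$ have length $l$.
\begin{enumerate}[(i)]
\item We have $\bigl|\Exp\,\card{\fix(w(g))}-\nu(w)\bigr|\leq2l^4$.
\item If $w$ is nonsingular and $k>16\,l^4$, then
$$
\Prob\bigl(\card{\fix(w(g))}\geq k\bigr)\leq(16\,l^4/k)^{k/(2l^2)}.
$$
\end{enumerate}
\end{theorem}

\section{Classical groups of Lie type}\label{sec:classical}

\subsection{Closed trajectories}

Let $\kappa$ be a field and $M$ a finite-dimensional $\kappa$-vector space. Let
$w\in\GL(M)\ast\F_r$ be as in \eqref{eq:word}, with $c_0=1$. For
$\tau=(v_1,\dots,v_l)\in M^l$ put $v_{l+1}\coloneqq v_1$,
$v_j'\coloneqq v_{j+1}.c_j^{-1}$, and
$$
(\xi_j,\eta_j)\coloneqq
\begin{cases}
(v_j,v_j')&\text{if }\varepsilon(j)=1,\\
(v_j',v_j)&\text{if }\varepsilon(j)=-1.
\end{cases}
$$
This defines linear maps $\xi^i,\eta^i\colon M^l\to M^{J_i}$ by
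$\xi^i(\tau)\coloneqq(\xi_j)_{j\in J_i}$ and
$\eta^i(\tau)\coloneqq(\eta_j)_{j\in J_i}$. For $g\in\GL(M)^r$, the system
\begin{equation}\label{eq:system}
\xi^i(\tau).g_i=\eta^i(\tau)\qquad(1\leq i\leq r)
\end{equation}
says that $v_j.g_{i(j)}^{\varepsilon(j)}c_j=v_{j+1}$ for all $j$. Thus
$\tau\mapsto v_1$ is an isomorphism from its space of solutions onto
$\fix(w(g))$.

Given a family $E=(E_i)_i$ of subspaces $E_i\leq M^{J_i}$, define
$$
\mathcal T(E)\coloneqq
\{\tau\in M^l\mid\xi^i(\tau)\in E_i\text{ and }\eta^i(\tau)\in E_i
\text{ for all }i\}.
$$

\begin{lemma}\label{lem:twist}
The following hold.
\begin{enumerate}[(i)]
\item Let $N=\overline\kappa^{\,d}$ and $t\in\GL(M\otimes_\kappa N)^r$. Suppose
that each $t_i$, acting coordinatewise on $(M\otimes N)^{J_i}$, preserves
$E_i\otimes N$. Then
$$
\dim\mathcal T(E)\leq\sum_i\dim E_i+\frac1d\dim_{\overline\kappa}\fix(w(t)).
$$
\item If $w$ is nonsingular, then $\dim\mathcal T(E)\leq\sum_i\dim E_i$ for
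every family $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $\xi^i$ and $\eta^i$ to $(M\otimes N)^l$, and consider the
$\overline\kappa$-linear map
$$
\Phi(\tau)\coloneqq\bigl(\xi^i(\tau).t_i-\eta^i(\tau)\bigr)_i .
$$
By \eqref{eq:system}, applied to $M\otimes N$, its kernel is isomorphic to
$\fix(w(t))$. By hypothesis it maps $\mathcal T(E)\otimes N$ into
$\bigoplus_iE_i\otimes N$. Now compare dimensions and divide by $d$.

(ii) Take $d=2$ and $t_i=1\otimes s_i$ with $s_i\in\SL_2(\overline\kappa)$. The
hypothesis of (i) holds for every $E$. The $t_i$ commute with the constants, so
$$
w(t)=c\otimes u,\qquad c\coloneqq c_1\cdots c_l,\quad
u\coloneqq\varepsilon(w)(s_1,\dots,s_r).
$$
By Borel's theorem~\cite{Borel}, a nontrivial element of $\F_r$ defines a
dominant map $\SL_2^r\to\SL_2$ over every algebraically closed field. We can
therefore choose the $s_i$ so that the trace of $u$ differs from
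$\lambda+\lambda^{-1}$ for every eigenvalue $\lambda$ of $c$. Then $1$ is not an
eigenvalue of $c\otimes u$, and (i) gives the claim.
\end{proof}

\subsection{Orbits of tuples}

For $\xi\in V^L$, let $E(\xi)\leq V^L$ be the space of tuples that satisfy every
$K$-linear relation satisfied by $\xi$. Then $E(\xi)=U\otimes_KV$ for a subspace
$U\leq K^L$, whose dimension is the rank of $\xi$. For
$\xi=(\xi',\xi'')\in V^L\oplus(V^\ast)^L$ put
$E(\xi)\coloneqq E(\xi')\oplus E(\xi'')$. In both cases the orbit $\xi.G$ lies
in $E(\xi)$.

\begin{lemma}\label{lem:orbits}
Let $G$ and $X$ be as in Theorem~\ref{thm:classical}(i), and let $L\geq1$. As
$\xi$ ranges over $X^L$, there are at most $q^{2L^2}$ different spaces $E(\xi)$,
and
$$
\card{\xi.G}\geq q^{-5L^2}\card{E(\xi)}.
$$
\end{lemma}

\begin{proof}
The first claim holds because $K^L$ has at most $q^{L^2}$ subspaces.

\emph{Case 1: $X=V$.} Let $a_1,\dots,a_k$ be a basis of the span of $\xi$, so
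that $\card{E(\xi)}=q^{kn}$. If $n\leq2L+2$, then $kn\leq4L^2$ and there is
nothing to prove. Let $n\geq2L+3$. By Witt's lemma, the $I$-orbit of
$(a_1,\dots,a_k)$ consists of all linearly independent tuples $(b_1,\dots,b_k)$
on which the forms take the same values. We choose the $b_j$ in turn.

The prescribed products with $b_1,\dots,b_{j-1}$ confine $b_j$ to an affine
subspace $A$ of codimension at most $k-1$. In the quadratic and Hermitian cases
we must also prescribe the value of the form on $b_j$ itself. The direction
space of $A$ is then $\langle b_1,\dots,b_{j-1}\rangle^\perp$. It contains a
nondegenerate subspace of dimension at least $n-2k+2\geq3$, and hence a
hyperbolic pair $e,e'$. Every coset of $\langle e,e'\rangle$ in $A$ contains a
vector $b$ orthogonal to $e$ and $e'$. On $b+e+\lambda e'$ the form takes its
value on $b$ plus $\lambda$ in the quadratic case, and plus
$\lambda+\overline\lambda$ in the Hermitian case. So each coset contains a
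vector with the prescribed value.

In all cases, after excluding $\langle b_1,\dots,b_{j-1}\rangle$, there are at
least $q^{n-k-1}-q^{k-1}\geq q^{n-k-2}$ choices for $b_j$. Since
$[I:G]\leq q^2$, we obtain
$\card{\xi.G}\geq q^{k(n-k-2)-2}\geq q^{kn-5L^2}$.

\emph{Case 2: $X=V\oplus V^\ast$.} Let $\xi'$ and $\xi''$ have ranks $k'$ and
$k''$, so that $\card{E(\xi)}=q^{(k'+k'')n}$. If $n\leq2L$, there is again
nothing to prove. Otherwise $k''\leq n-k'$. Two subspaces of $V^\ast$ of equal
dimension have a common complement. So the annihilator of $\xi'$ has a
complement meeting the span of $\xi''$ trivially. The annihilator $W\leq V$ of
this complement is a complement to the span of $\xi'$, and $\xi''$ still has
rank $k''$ when restricted to $W$.

The $\GL(V)$-orbit of $\xi'$ has at least $q^{k'(n-1)}$ elements. The stabiliser
of $\xi'$ contains $\GL(W)$, under which $\xi''$ has at least $q^{k''(n-k'-1)}$
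images. As $[\GL(V):G]\leq q$, the orbit $\xi.G$ has at least
$\card{E(\xi)}\,q^{-(k'+1)(k''+1)}\geq\card{E(\xi)}\,q^{-4L^2}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
(i) Let $\kappa$ be the prime field of $K$ and put $M\coloneqq X^m$. The
constants are $\kappa$-linear. We have $M^{J_i}=X^{L_i}$ with
$L_i\coloneqq m\card{J_i}$, and $\sum_iL_i^2\leq m^2l^2$. By \eqref{eq:system}
and the independence of the $g_i$,
$$
\Exp\,\card{\fix(w(g))}
=\sum_{\tau\in M^l}\prod_i\Prob\bigl(\xi^i(\tau).g_i=\eta^i(\tau)\bigr).
$$
Sort the nonzero terms according to the family $E$ given by
$E_i\coloneqq E(\xi^i(\tau))$. By Lemma~\ref{lem:orbits}, at most
$q^{2m^2l^2}$ families occur. If the term of $\tau$ is nonzero, then
$\eta^i(\tau)\in\xi^i(\tau).G\subseteq E_i$ for all $i$. So
$\tau\in\mathcal T(E)$, and the term equals
$$
\prod_i\card{\xi^i(\tau).G}^{-1}\leq q^{5m^2l^2}\prod_i\card{E_i}^{-1}.
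$$
By Lemma~\ref{lem:twist}(ii), $\card{\mathcal T(E)}\leq\prod_i\card{E_i}$. Each
family therefore contributes at most $q^{5m^2l^2}$, which proves (i).

(ii) Repeat the argument with $\kappa=K$ and $M=V^m$, letting the constants act
diagonally. Now $E_i=U_i\otimes V$, so $E_i\otimes N$ is invariant under the
diagonal action of all of $\GL(V\otimes N)$. Lemma~\ref{lem:twist}(i) gives
$\card{\mathcal T(E)}\leq q^{m\nu(w)}\prod_i\card{E_i}$, and (ii) follows.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:length}--\ref{thm:values} for classical
groups}

Write $S=G/\mathbf Z(G)$, where $G$ is $\SL(V)$, $\Sp(V)$, $\SU(V)$ or
$\Omega(V)$. Then $\card{\mathbf Z(G)}\leq q$ and $\card S\leq q^{n^2}$.

\begin{proof}[Proof of Theorems~\ref{thm:length}(i) and~\ref{thm:fibres}]
Here $n\geq9$. By \cite[Theorem~2.1.4]{KL}, every automorphism of $S$ is induced
by a semilinear bijection of $V$ normalising $G$, possibly composed, in the
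linear type, with the inverse transpose map. Let $X\coloneqq V\oplus V^\ast$ in
the linear type and $X\coloneqq V$ otherwise. Then every automorphism of $S$ is
induced by an additive automorphism of $X$ normalising $G$. Lift the constants
of $w$ in this way, obtaining a word $\widetilde w$.

All values of $\widetilde w$ on $G^r$ lie in one coset of $G$. Two of them induce
the same automorphism of $S$ only if they differ by an element of
$\mathbf Z(G)$. So the preimage in $G^r$ of a fibre of $w$ is a union of at most
$q$ fibres of $\widetilde w$. On the fibre of $\widetilde w$ over $z$, the
nonsingular word $\widetilde wz^{-1}$ fixes all of $X$, and $\card X\geq q^n$.

If $w$ is a mixed identity, Theorem~\ref{thm:classical}(i) with $m=1$ gives
$1\leq q\cdot q^{7l^2-n}$. Thus $n\leq7l^2+1\leq9l^2$. If $n\geq14\,l^2$,
Corollary~\ref{cor:tail} shows that each fibre of $w$ has probability at most
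$$
q^{1-n^2/(56\,l^2)}\leq q^{-n^2/(112\,l^2)}\leq\card S^{-1/(112\,l^2)}.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Lift $h$ and the constants to $G$.

(i) Apply Theorem~\ref{thm:classical}(i) to $wh^{-1}\lambda^{-1}$ for each
$\lambda\in K^\times$. The probability that $w(g)h^{-1}$ has an eigenspace in
$V$ of dimension greater than $7l^2$ is at most $(q-1)/q<1$.

(ii) Let $K_e$ be the extension of $K$ of degree $e$, and let
$\lambda\in K_e^\times$. As a $G$-module, $V\otimes_KK_e$ is $V^e$. Applying
Theorem~\ref{thm:classical}(i) to $w\lambda^{-1}$ on this module, we see that
$\lambda$ has geometric multiplicity at least $k$ in $w(g)$ with probability at
most $q^{7e^2l^2-ek}$.

Put $k\coloneqq4l\sqrt n$. An eigenvalue of degree $e$ over $K$ and of
multiplicity at least $k$ satisfies $ek\leq n$, whence
$7el^2\leq\frac74l\sqrt n$. Such an eigenvalue therefore exists with probability
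at most
$$
\sum_{1\leq e\leq n/k}q^{e(1+7el^2-k)}\leq\sum_{e\geq1}q^{-el\sqrt n}
\leq2q^{-l\sqrt n}.
$$
The Jordan form shows that an $n\times n$ matrix whose geometric multiplicities
are at most $k$ commutes with a space of matrices of dimension at most $kn$. So,
outside the exceptional event, the image of $w(g)$ in $S$ has at least
$\card S\,q^{-4ln^{3/2}}$ conjugates. Since $\card S\geq q^{n^2/4}$ for large
$n$, this number is $\card S^{1-O(l/\sqrt n)}$.
\end{proof}

\section{Alternating groups}\label{sec:alternating}

Throughout this section $w\in\Sym_n\ast\F_r$ is as in \eqref{eq:word} with
$c_0=1$, and $y_j\coloneqq x_{i(j)}^{\varepsilon(j)}$. In any action of
$\Sym_n\ast\F_r$, the \emph{trajectory} of a point $p_1$ is the sequence of
$2l+1$ \emph{positions}
$$
p_1,\ p_1',\ p_2,\ p_2',\ \dots,\ p_l',\ p_{l+1},
\qquad p_j'=p_j.y_j,\quad p_{j+1}=p_j'.c_j .
$$
It is \emph{closed} if $p_{l+1}=p_1$.

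\subsection{Collisions in the random tree}

A \emph{walk} is a finite block tree together with a trajectory in it that uses
all its edges, taken up to isomorphisms preserving labels, colours and
orientations. A walk is determined by the sequence of labels of its positions.
Indeed, at each letter it either follows an edge that it has already used, or it
enters a new block. We write $e(\gamma)\leq l$ for the number of edges of the
walk $\gamma$. A walk has a \emph{collision} if two of its positions lie in
different blocks and have the same label.

Choose one of the $2l+1$ positions and place it at a uniformly random point of
the root block of the random block tree. Reading $w$ forwards and backwards from
there produces a random walk. It equals a given walk $\gamma$ with probability
\begin{equation}\label{eq:weight}
n^{-1-e(\gamma)},
\end{equation}
because the chosen point, and the endpoint of each edge that is farther from the
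root, must receive a prescribed label. So the distribution of the random walk
does not depend on the chosen position. In particular, the label of each
position is uniformly distributed on $[n]$.

\begin{lemma}\label{lem:collision}
The random walk has a collision with probability at most $2l^4/n$.
\end{lemma}

\begin{proof}
Suppose that a position $\alpha$ and a later position $\beta$ collide. Choose an
edge separating their blocks. Let $y_{s'}$ be the first letter after $\alpha$,
and $y_s$ the last letter before $\beta$, at which this edge is crossed. Both
crossings lead from the side of $\alpha$ to the side of $\beta$. So the
following event $\mathcal A(\alpha,s',s,\beta)$ occurs:
\begin{itemize}
\item $p_{s'}=p_s$, and the letters $y_{s'}$ and $y_s$ cross the same edge $f$;
\item $f$ is not used between $\alpha$ and $p_{s'}$, nor between $p_s'$ and
$\beta$;
\item $\alpha$ and $\beta$ have the same label.
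\end{itemize}
Given $s'$ there are $2s'-1$ choices for $\alpha$, and given $s$ there are
$2(l-s+1)$ choices for $\beta$. The number of these events is therefore at most
$l^2\cdot l(l+1)\leq2l^4$. It suffices to show that each has probability at most
$1/n$.

Fix $(\alpha,s',s,\beta)$, and generate the walk by placing $p_s$ in the root
block. Let $f$ be the edge from $p_s$ to $p_s'$. Deleting $f$ splits the random
block tree into two parts $T^-$ and $T^+$, with marked points $p_s$ and $p_s'$
respectively. These two marked trees are independent.

Let $z^+$ be the label of $\beta$ if the trajectory from $p_s'$ to $\beta$ avoids
$f$, and leave $z^+$ undefined otherwise. Then $z^+$ is a function of $T^+$.
Since the label of $\beta$ is uniform, $\Prob(z^+=a)\leq1/n$ for every
$a\in[n]$.

Next start at the marked point of $T^-$, treat it as the position preceding the
letter $y_{s'}$, and read $w$ backwards as far as the position $\alpha$. Let
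$z^-$ be the label reached if $f$ is not used, and leave $z^-$ undefined
otherwise. Then $z^-$ is a function of $T^-$.

On $\mathcal A(\alpha,s',s,\beta)$ both $z^-$ and $z^+$ are defined, and they are
equal. By independence this has probability at most $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternating}]
(i) We may assume $2l^4<n$, so that $l\leq n-2$. Let $\gamma$ be a walk without
collisions. Taking labels is injective on the points it visits. So its edges of
colour $i$ define a partial injection of $[n]$, with $e_i$ pairs, say. As $G$ is
$(n-2)$-transitive, the random element $g_i$ extends this partial injection with
probability
$$
\frac1{n(n-1)\cdots(n-e_i+1)}\geq n^{-e_i}.
$$
Hence the trajectory in $[n]$ of a uniformly random point, under a random
$g\in G^r$, equals the label sequence of $\gamma$ with probability at least
\eqref{eq:weight}. These events are disjoint for different $\gamma$. Moreover,
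the label sequence is closed if and only if $\gamma$ is closed.

By Lemma~\ref{lem:collision}, a random point is thus fixed by $w(g)$ with
probability at least $(\nu(w)-2l^4)/n$, and moved with probability at least
$1-(\nu(w)+2l^4)/n$. This proves (i).

(ii) We may assume $k\leq n$. A trajectory $\gamma$ in $[n]$ uses certain
triples $(i,a,a.g_i)$, which we again call its edges. Let $e(\gamma)\leq l$ be
their number. Let $\mathcal C$ be the set of closed trajectories that occur for
some $g\in G^r$. Each occurs with probability at least $n^{-e(\gamma)}$. Since
$\nu(w)=0$, part (i) gives
\begin{equation}\label{eq:sum}
\sum_{\gamma\in\mathcal C}n^{-e(\gamma)}\leq2l^4.
\end{equation}

Put $m\coloneqq\lceil k/(2l^2)\rceil$. Let $Y(g)$ be the number of ordered
$m$-tuples of pairwise edge-disjoint closed trajectories of $g$. For a given
$g$, an edge is used by at most one trajectory at each letter. So a trajectory
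shares an edge with at most $l^2$ trajectories, itself included. As
$(m-1)l^2<k/2$, we have $Y(g)\geq(k/2)^m$ whenever $w(g)$ has at least $k$ fixed
points.

On the other hand, $l^2\leq n/16$ gives
$lm\leq n/(2l)+l\leq9n/(16\,l)$. In particular $lm\leq n-2$, and
$(1-lm/n)^{-l}\leq4$ by Bernoulli's inequality. Pairwise edge-disjoint
$\gamma_1,\dots,\gamma_m\in\mathcal C$ therefore all occur with probability at
most
$$
\prod_{a=1}^m(n-lm)^{-e(\gamma_a)}\leq\prod_{a=1}^m4\,n^{-e(\gamma_a)}.
$$
By \eqref{eq:sum}, $\Exp\,Y\leq(8l^4)^m$. Markov's inequality bounds the
probability in (ii) by $(16\,l^4/k)^m\leq(16\,l^4/k)^{k/(2l^2)}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:length}--\ref{thm:values} for alternating
groups}

Recall that $\Aut(\Alt_n)=\Sym_n$ for $n\geq7$.

\begin{proof}[Proof of Theorems~\ref{thm:length}(ii) and~\ref{thm:fibres}]
For a nonsingular mixed identity, Theorem~\ref{thm:alternating}(i) reads
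$n\leq2l^4$. If $n\geq32\,l^5$, then $16\,l^4\leq n^{4/5}$. Applying
Theorem~\ref{thm:alternating}(ii) to $wh^{-1}$ with $k=n$ gives
$$
\Prob(w(g)=h)\leq n^{-n/(10\,l^2)}\leq\card{\Alt_n}^{-1/(10\,l^2)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
For (i), apply Theorem~\ref{thm:alternating}(i) to $wh^{-1}$.

For (ii), note that $w^k$ is nonsingular of length $kl$ for all $k\geq1$. So the
expected number of $k$-cycles of $w(g)$ is at most $2k^3l^4$. There are at most
$n^{4/5}$ cycles longer than $n^{1/5}$, so the expected total number of cycles
is $O(l^4n^{4/5})$. With probability $1-O(l^4n^{-1/10})$ there are at most
$n^{9/10}$ cycles. A permutation with $c$ cycles has a centraliser of order at
most $n^c$, and $n^{n^{9/10}}=\card{\Alt_n}^{o(1)}$.
\end{proof}

\section{Algebraic groups}\label{sec:algebraic}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
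Let $v\in\GL_n(F)\ast\F_r$ be nonsingular of length $l$, and let
$k\geq14\,l^2$. We claim that the closed set
$$
Y_k(v)\coloneqq\{g\in\mathbf G^r\mid\dim\ker(v(g)-1)\geq k\}
$$
has codimension at least $k^2/(56\,l^2)$ in $\mathbf G^r$.

Fix $n$, $k$ and the sequence of variables of $v$. Since dimension is definable
in algebraically closed fields, the claim for all choices of the constants is a
first-order sentence about $F$. By the Lefschetz principle we may assume that
$F=\overline{\mathbb F}_p$. Let $\mathbb F_q$ run through the finite fields over
which $\mathbf G$, its form, the constants and the irreducible components of
$Y_k(v)$ are defined. The group $\mathbf G(\mathbb F_q)$ is classical in the
sense of Section~\ref{sec:def}. If $Y_k(v)$ is nonempty, the Lang--Weil
estimate~\cite{LW} shows that it contains a proportion
$\Omega(q^{-\codim Y_k(v)})$ of $\mathbf G(\mathbb F_q)^r$ as $q\to\infty$.
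Corollary~\ref{cor:tail} now proves the claim.

Taking $v=wh^{-1}$ and $k=n$ bounds the fibre of $w$ over $h$.

Next take $k=14\,l^2$ and $v=w\lambda^{-1}$ for $\lambda\in F^\times$. Each
$Y_k(w\lambda^{-1})$ has codimension greater than $1$, so the union of this
one-parameter family is not dense. Thus some value of $w$ has all eigenspaces of
dimension less than $14\,l^2$. Its centraliser has dimension at most
$14\,l^2n$, so its conjugacy class has at most this codimension in $\mathbf G$.
\end{proof}

\section{Arbitrary finite groups}\label{sec:finite}

We pass along a chief series, as is done for strict words in \cite{Bors,LS18}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We argue by induction on $\card G$. Let $N$ be a minimal normal subgroup of $G$
and let $h\in G$. The image of $w$ in $(G/N)\ast\F_r$ has the same content as
$w$, so the inductive hypothesis bounds the probability that $w(g)\in hN$. This
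suffices unless $N=S^k$, where $S$ is alternating or classical of degree at
least $32\,l^5$. In that case we must show, for each fixed $g\in G^r$ with
$w(g)\in hN$, that a uniformly random $y\in N^r$ satisfies
\begin{equation}\label{eq:coset}
w(y_1g_1,\dots,y_rg_r)=h
\end{equation}
with probability at most $\card S^{-k/(112\,l^4)}$.

Moving the constants and the $g_i$ to the right turns \eqref{eq:coset} into
$$
\prod_{j=1}^l\bigl(y_{i(j)}^{\varepsilon(j)}\bigr)^{h_j}=h\,w(g)^{-1}
$$
with fixed $h_j\in G$. Write $y_i=(y_{i,1},\dots,y_{i,k})$. Conjugation by $h_j$
permutes the factors of $S^k$ and acts on them by automorphisms. So the $a$-th
coordinate of the left-hand side is a word $w_a$ of length $l$ in the variables
$y_{i,b}$, with constants in $\Aut(S)$. The homomorphism $y_{i,b}\mapsto x_i$
sends the content of $w_a$ to $\varepsilon(w)$. Hence $w_a$ is nonsingular.

For each $j$, a given variable is the $j$-th letter of at most one $w_a$. So
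each $w_a$ shares a variable with at most $l^2$ of these words, itself included.
Choose greedily at least $k/l^2$ words with pairwise disjoint sets of variables.
The corresponding coordinates of \eqref{eq:coset} are independent events. By
Theorem~\ref{thm:fibres}, each has probability at most
$\card S^{-1/(112\,l^2)}$.
\end{proof}

\begin{remark}
A nonlinear simple locally finite group $G$ has a Kegel cover $(G_i,N_i)_i$
whose factors are alternating or classical of unbounded degree, and it has no
nonsingular mixed identity \cite[Section~5]{BEST}. Theorem~\ref{thm:finite}
gives a probabilistic form of this result. For every nonsingular
$w\in G\ast\F_r$, the proportion of solutions of $w=1$ in $G_i^r$ tends to zero
as the degree of $G_i/N_i$ grows, over those $G_i$ that contain the constants.
\end{remark}

\appendix

\section{Short identities for alternating groups}\label{sec:short}

Every self-map of a nonabelian finite simple group is given by a word with
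constants \cite{MR}. We need a singular word of polynomial length for the
identity map. The word $xv^{-1}$, with $v$ as below, completes the proof of
Theorem~\ref{thm:length}.

\begin{proposition}
For $n\geq7$ there is a singular word $v\in\Alt_n\ast\langle x\rangle$ of length
$n^{O(1)}$ such that $v(g)=g$ for all $g\in\Alt_n$.
\end{proposition}

\begin{proof}
Say that a subset $P\subseteq\Alt_n$ has \emph{cost} at most $L$ if, for every
$3$-cycle $\sigma$, some singular word of length at most $L$ takes the value
$\sigma$ on $P$ and the value $1$ elsewhere.

\emph{Step 1: the condition $a.g=b$ has bounded cost.} Choose a $7$-element set
$Z\subseteq[n]$ containing $a$, $b$ and the support of $\sigma$. Put
$H\coloneqq\Alt(Z)$. For $g\in\Alt_n$, let $\phi_g\colon H\ast H\to\Alt_n$ be
the inclusion on the first factor and $h\mapsto h^g$ on the second. The kernel
of $\phi_g$ depends only on the partial injection
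$\theta_g\coloneqq\{(z,z.g)\mid z\in Z,\ z.g\in Z\}$.

If $\theta_g\neq\varnothing$, the image of $\phi_g$ is the simple group
$\Alt(Z\cup Z.g)$. Among such $g$, the kernel determines $\theta_g$. Indeed, if
$\phi_g$ and $\phi_{g'}$ have the same kernel, the resulting isomorphism of
their images is induced by a bijection $Z\cup Z.g\to Z\cup Z.g'$. This bijection
must fix $Z$ pointwise and send $z.g$ to $z.g'$ for all $z\in Z$.

If $\theta_g=\varnothing$, the image is $H\times H$. The kernel is then the
intersection of the kernels of the two retractions $H\ast H\to H$ that kill a
free factor. These two kernels differ from each other and from the preceding
ones.

A group maps onto the direct product of any finite family of its nonabelian
simple quotients with distinct kernels. So some $\gamma\in H\ast H$ satisfies
$\phi_g(\gamma)=\sigma$ when $(a,b)\in\theta_g$, and $\phi_g(\gamma)=1$
otherwise. Up to renaming the points of $Z$, there are boundedly many
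configurations $(a,b,\sigma)$, so we may take $\gamma$ of bounded length.
Replacing each $h$ from the second factor by $x^{-1}hx$ gives the required
singular word. Substituting $x^k$ for $x$ shows that the condition $a.g^k=b$ has
cost $O(k)$.

\emph{Step 2: Boolean formulas.} Following Barrington~\cite{Barrington}, we note
that passing to the complement does not increase the cost: multiply the word for
$\sigma^{-1}$ by $\sigma$. Every $3$-cycle is a commutator of two $3$-cycles, so
the intersection of two sets of cost at most $L$ has cost at most $4L$. Hence a
Boolean formula of fan-in two and depth $O(\log n)$ in the conditions $a.g^k=b$,
for $k\leq n$, defines a set of cost $n^{O(1)}$.

\emph{Step 3: reconstructing $g$.} Let $j_i$ be the first term of the sequence
$i.g,i.g^2,\dots$ that is at most $i$. Let $g_i$ be the first-return map of $g$
on $[i]$, extended by the identity. Then $g_1=1$, $g_n=g$ and
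$g_i=g_{i-1}\,(i\ j_i)$, where $(i\ i)$ means the identity. Let
$\delta_i\in\{0,1\}$ be the parity of $g_i$, which is that of the number of
$i'\leq i$ with $j_{i'}\neq i'$. As $\delta_1=\delta_n=0$, we have
$$
g=h_2\cdots h_n,\qquad
h_i\coloneqq(1\ 2)^{\delta_{i-1}}\,(i\ j_i)\,(1\ 2)^{\delta_i}.
$$
Each $h_i$ is even and is a product of at most three transpositions, so it is a
product of at most two $3$-cycles.

For $j\leq i$, the condition $j_i=j$ says that there is $k\leq n$ with
$i.g^k=j$ and $i.g^{k'}\neq b$ for all $1\leq k'<k$ and $b\leq i$. This is a
formula of depth $O(\log n)$. The parity of at most $n$ bits is also given by a
formula of depth $O(\log n)$. By Step~2, prescribing the triple
$(j_i,\delta_{i-1},\delta_i)$ has cost $n^{O(1)}$. For each of its $O(n)$
possible values we thus obtain a singular word of polynomial length that equals
$h_i$ when the triple has this value, and $1$ otherwise. The product of these
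words computes $h_i$, and the product over $i=2,\dots,n$ is the required word
$v$.
\end{proof}

\end{document}
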